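\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\def\bP{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\D{{\mathcal D}}
\def\X{{\mathfrak X}}
\def\Y{{\mathfrak Y}}
\def\la{{\lambda}}
\def\s{{\sigma}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\gequ}{\geqslant}
\newcommand{\lequ}{\leqslant}
\DeclareMathOperator{\Pf}{Pfaffian}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Hard Lefschetz and the Lagrangian Grassmannian]
{Hard Lefschetz and the Quantum Cohomology of the Lagrangian Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $LG$ be the Lagrangian Grassmannian of a complex symplectic vector
space. We give a short proof of the presentation and the quantum
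Giambelli formula for $QH^*(LG)$ found by Kresch and Tamvakis. The main
point is that, by the hard Lefschetz theorem, the quantum product is
determined by the cup product and by quantum multiplication with the
hyperplane class. The latter is computed by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

\noindent
The small quantum cohomology ring of a homogeneous space deforms the cup
product by counting rational curves which meet three Schubert varieties.
To compute these numbers from the ring, one needs generators and
relations, together with a {\em quantum Giambelli formula} which writes
each Schubert class in terms of the generators. Bertram \cite{Be} found
such a formula for ordinary Grassmannians, and Kresch and Tamvakis
\cite{KT} solved both problems for the Lagrangian Grassmannian. We show
here that their theorem follows from its classical counterpart once
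multiplication by a single class is understood.

Let $V$ be a complex symplectic vector space of dimension $2n$, and let
$LG=LG(n,2n)$ be the variety of its Lagrangian subspaces, of dimension
$N=n(n+1)/2$. Elements of $H^{2k}(LG)$ are said to have degree $k$. Write
$\D_n$ for the set of strict partitions with parts at most $n$. Each
$\la\in\D_n$, of length $\ell(\la)$ and weight $|\la|$, indexes a
Schubert variety $\X_\la$, whose class $\s_\la$ has degree $|\la|$. These
classes form a basis of $H^*(LG,\Z)$. The class dual to $\s_\la$ is
$\s_{\la'}$, where $\la'$ is the complement of $\la$ in $\{1,\ldots,n\}$.

The ring $QH^*(LG)$ is the free $\Z[q]$-module on the $\s_\la$, where
$\deg q=n+1$, with the product
\[
\s_\la\,\s_\mu=\sum_{|\nu|+d(n+1)=|\la|+|\mu|}
\langle\s_\la,\s_\mu,\s_{\nu'}\rangle_d\;\s_\nu\,q^d.
\]
Here $\langle\s_\la,\s_\mu,\s_{\nu'}\rangle_d$ is the number of
morphisms $\bP^1\to LG$ of degree $d$ which take $0$, $1$, $\infty$ into
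general translates of $\X_\la$, $\X_\mu$, $\X_{\nu'}$, respectively. The
product is commutative and associative, and is the cup product modulo
$q$; see \cite{FP}.

The answer is stated using the $\wt{Q}$-polynomials of Pragacz and
Ratajski \cite{PR}. Given a finite list of variables, let $e_i$ be the
elementary symmetric polynomials in them, with $e_0=1$ and $e_i=0$ for
$i<0$. For $i\gequ j\gequ 0$ and for any partition $\la$, put
\begin{equation}
\label{defQ}
\wt{Q}_{i,j}=e_ie_j+2\sum_{k=1}^j(-1)^ke_{i+k}e_{j-k},
\qquad
\wt{Q}_\la=\Pf[\wt{Q}_{\la_i,\la_j}]_{1\lequ i<j\lequ r}.
\end{equation}
The integer $r$ is $\ell(\la)$ rounded up to an even number, with
$\la_r=0$ when $\ell(\la)$ is odd. In particular $\wt{Q}_i=e_i$. Let
$\Lambda_n$ and $\Lambda_{n+1}$ be the rings of integral symmetric
polynomials in $X=(x_1,\ldots,x_n)$ and in $X^+=(x_1,\ldots,x_{n+1})$.
As in \cite{KT}, we start from Pragacz's description of the classical
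cohomology ring (\cite[Sect.\ 6]{P}, \cite{PR}): there is a ring
isomorphism
\begin{equation}
\label{classical}
\Lambda_n\big/\bigl(\wt{Q}_{1,1}(X),\ldots,\wt{Q}_{n,n}(X)\bigr)
\;\cong\; H^*(LG,\Z)
\end{equation}
which takes $\wt{Q}_\la(X)$ to $\s_\la$ for each $\la\in\D_n$. Let
$\wt{\Lambda}_{n+1}$ denote the subring $\Z[e_1,\ldots,e_n,2e_{n+1}]$ of
$\Lambda_{n+1}$.

\begin{thm}[Kresch--Tamvakis]
\label{main}
There is a surjective ring homomorphism $\wt{\Lambda}_{n+1}\to QH^*(LG)$
with $2\,\wt{Q}_{n+1}(X^+)\mapsto q$ and $\wt{Q}_\la(X^+)\mapsto\s_\la$
for all $\la\in\D_n$. Its kernel is generated by the
$\wt{Q}_{i,i}(X^+)$ with $1\lequ i\lequ n$. Thus $QH^*(LG)$ is the
quotient of $\Z[\s_1,\ldots,\s_n,q]$ by the relations
\begin{equation}
\label{rel}
\s_i^2+2\sum_{k=1}^{n-i}(-1)^k\s_{i+k}\s_{i-k}=(-1)^{n-i}\s_{2i-n-1}\,q
\qquad(1\lequ i\lequ n),
\end{equation}
where $\s_0=1$ and $\s_j=0$ for $j<0$. For $n\gequ i>j>0$ and
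$\la\in\D_n$, the identities
\begin{gather}
\label{giam1}
\s_{i,j}=\s_i\s_j+2\sum_{k=1}^{n-i}(-1)^k\s_{i+k}\s_{j-k}
+(-1)^{n+1-i}\s_{i+j-n-1}\,q,\\
\label{giam2}
\s_\la=\Pf[\s_{\la_i,\la_j}]_{1\lequ i<j\lequ r}
\end{gather}
hold in $QH^*(LG)$. They are the classical Giambelli formulas for
$LG(n+1,2n+2)$, with $q$ in place of $2\,\s_{n+1}$.
\end{thm}

The proof in \cite{KT} rests on intersection theory on Lagrangian Quot
schemes and on two Pfaffian identities for symplectic Schubert
polynomials. Buch, Kresch and Tamvakis \cite[Sect.\ 3]{BKT1} replaced the
Quot schemes by a theorem equating Gromov--Witten invariants of every
degree with intersection numbers on isotropic Grassmannians. Their
shortest route \cite[Rmk.\ 3]{BKT1} combines that theorem with a
correspondence between lines on $LG$ and points of $LG(n+1,2n+2)$, the
Pieri rule of \cite{HB}, and the Pieri rule for $\wt{Q}$-polynomials. The
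proof in \cite{BKT2} also passes through the full quantum Pieri rule.
Ikeda, Mihalcea and Naruse \cite{IMN} obtained Theorem \ref{main} by
specializing a stronger, equivariant statement. They construct a ring
from factorial $Q$-functions, check the Chevalley formula in it, and
apply Mihalcea's theorem \cite{Mi} that this formula characterizes
equivariant quantum cohomology.

We borrow the plan of \cite{Mi} and \cite{IMN}, but carry it out with no
equivariant theory. Although $\s_1$ does not generate the ring in
general, it controls the quantum corrections for a simple reason. Suppose
that two graded deformations of $H^*(LG)$ have the same operator of
multiplication by $\s_1$. If their operators of multiplication by $\s_i$
differ, then the lowest order term in $q$ of the difference commutes with
cup product by $\s_1$. It also lowers degrees, because $i<\deg q$. The
hard Lefschetz theorem forces such an operator to vanish. This last fact
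is standard, but we have not seen it used in this way. A related idea
occurs in the work of Golyshev and Manivel \cite{GM} on minuscule spaces,
which uses Kostant's isomorphism between the centralizers of a regular
nilpotent element of a Lie algebra and of its $q$-deformation.

It is therefore enough to compute the product with $\s_1$ on each side.
No other case of a Pieri rule is needed, and no auxiliary variety or
moduli space is introduced. We use no result of \cite{KT}: beyond the
existence of $QH^*(LG)$ and the isomorphism (\ref{classical}), only
textbook facts are quoted.

Section \ref{alg} treats multiplication by $e_1$ on
$\wt{Q}$-polynomials, and Section \ref{geom} treats multiplication by
$\s_1$ in $QH^*(LG)$. Theorem \ref{main} is proved in Section \ref{lef},
where we also verify hard Lefschetz for $LG$ by hand. In Section
\ref{qsc} the count of lines used in \cite{KT} and \cite{BKT1} is
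recovered as a corollary.

\section{$\wt{Q}$-polynomials}
\label{alg}

\subsection{Pfaffian identities}
From now on all polynomials are in the variables $X^+$, so that $e_i=0$
for $i>n+1$. The next two statements are special cases of results of
Pragacz and Ratajski \cite[Sect.\ 4]{PR}; we include direct proofs.

\begin{lemma}
\label{top}
If $\mu$ is a partition with $\mu_1\lequ n+1$, then
$\wt{Q}_{(n+2,\mu)}=0$ and $\wt{Q}_{(n+1,\mu)}=e_{n+1}\wt{Q}_\mu$.
\end{lemma}

\begin{proof}
By (\ref{defQ}) we have $\wt{Q}_{n+2,j}=0$, which gives the first claim,
and $\wt{Q}_{n+1,j}=e_{n+1}\wt{Q}_{j,0}$. If $\ell(\mu)$ is odd, the
expansion of $\wt{Q}_{(n+1,\mu)}$ along its first row is thus $e_{n+1}$
times the expansion of $\wt{Q}_\mu$ along its last row. If $\ell(\mu)$ is
even, take the alternating matrix indexed by $(n+1,\mu,0)$ and add
$e_{n+1}$ times the last row and column to the first row and column. The
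first row becomes $(0,\ldots,0,e_{n+1})$, so the Pfaffian is
$e_{n+1}\wt{Q}_\mu$.
\end{proof}

For a strict partition $\la$, let $\la+\epsilon_k$ be the partition,
possibly not strict, obtained by adding $1$ to $\la_k$.

\begin{prop}
\label{eone}
For every $\la\in\D_n$ we have
\begin{equation}
\label{Qchev}
e_1\wt{Q}_\la=2\sum_{k=1}^{\ell(\la)}\wt{Q}_{\la+\epsilon_k}
+\wt{Q}_{(\la,1)}.
\end{equation}
\end{prop}

\begin{proof}
First let $\la$ be any strict partition of even length, with no bound on
$\la_1$. For $i<j$ let
$P_{ij}=(-1)^{i+j-1}\wt{Q}_{\la\ssm\{\la_i,\la_j\}}$, where the index is
$\la$ with two parts deleted. Expanding $\wt{Q}_{\la+\epsilon_k}$ along
row $k$, and $\wt{Q}_{(\la,1)}$ along its last two rows (indexed by $1$
and $0$), we find
\begin{align*}
\sum_k\wt{Q}_{\la+\epsilon_k}
&=\sum_{i<j}P_{ij}\,
\bigl(\wt{Q}_{\la_i+1,\la_j}+\wt{Q}_{\la_i,\la_j+1}\bigr),\\
\wt{Q}_{(\la,1)}
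&=e_1\wt{Q}_\la-\sum_{i<j}P_{ij}\,
\bigl(\wt{Q}_{\la_i,1}\,e_{\la_j}-e_{\la_i}\wt{Q}_{\la_j,1}\bigr).
\end{align*}
For $a>b>0$, definition (\ref{defQ}) gives
\[
\wt{Q}_{a,1}\,e_b-e_a\wt{Q}_{b,1}=2(e_ae_{b+1}-e_{a+1}e_b)
=2\bigl(\wt{Q}_{a+1,b}+\wt{Q}_{a,b+1}\bigr),
\]
and (\ref{Qchev}) follows. If $\la\in\D_n$ has odd length, apply the even
case to $(n+1,\la)$, use Lemma \ref{top}, and cancel $e_{n+1}$.
\end{proof}

\subsection{The quotient ring}
Set $q=2e_{n+1}$, so that $\wt{\Lambda}_{n+1}$ is the polynomial ring
$\Z[e_1,\ldots,e_n,q]$. For $n\gequ i\gequ j\gequ 0$ we may rewrite
(\ref{defQ}) as
\begin{equation}
\label{Qij}
\wt{Q}_{i,j}=e_ie_j+2\sum_{k=1}^{n-i}(-1)^ke_{i+k}e_{j-k}
+(-1)^{n+1-i}e_{i+j-n-1}\,q.
\end{equation}
Hence $\wt{Q}_\mu\in\wt{\Lambda}_{n+1}$ whenever $\mu_1\lequ n$. Define
the graded $\Z[q]$-algebra
\[
R=\wt{\Lambda}_{n+1}\big/\bigl(\wt{Q}_{1,1},\ldots,\wt{Q}_{n,n}\bigr).
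\]
By (\ref{classical}) we have $R/qR\cong H^*(LG,\Z)$, with $\wt{Q}_\la$
corresponding to $\s_\la$.

For $\la\in\D_n$, write $\la\to\mu$ if $\mu$ lies in $\D_n$ and is
obtained from $\la$ by adding one box. Let $\ov{\la}=(\la_2,\la_3,\ldots)$.

\begin{prop}
\label{ring}
The $\wt{Q}_\la$ with $\la\in\D_n$ form a $\Z[q]$-basis of $R$, and in $R$
we have
\begin{equation}
\label{Rchev}
e_1\wt{Q}_\la=\sum_{\la\to\mu}2^{\ell(\la)+1-\ell(\mu)}\,\wt{Q}_\mu
+\delta_{\la_1,n}\,\wt{Q}_{\ov{\la}}\;q.
\end{equation}
\end{prop}

\begin{proof}
These elements form a $\Z$-basis of $R/qR$, so they span $R$ over
$\Z[q]$, by induction on the degree. The $n+1$ homogeneous elements
$\wt{Q}_{1,1},\ldots,\wt{Q}_{n,n},q$ generate an ideal of finite
codimension in $\Q[e_1,\ldots,e_n,q]$. Since this ring is
Cohen--Macaulay of dimension $n+1$, they form a regular sequence
\cite[\S 17]{Ma}, and $q$ is not a zero divisor in $R\otimes\Q$. (The
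same device is used in type $A$ in \cite[Sect.\ 3]{BW}.) A nontrivial
$\Z[q]$-linear relation among the $\wt{Q}_\la$ could therefore be
divided, in $R\otimes\Q$, by the largest power of $q$ common to its
coefficients. Setting $q=0$ would then give a nontrivial relation among
the $\s_\la$ in $H^*(LG,\Q)$, which is impossible.

Now consider the terms of (\ref{Qchev}). If $\la_1=n$, the term with
$k=1$ equals $\wt{Q}_{\ov{\la}}\,q$, by Lemma \ref{top}. Every other
index $\mu$ has $\mu_1\lequ n$. If such a $\mu$ has a repeated part $i$,
then its alternating matrix has two equal rows over $R$, because
$\wt{Q}_{i,i}=0$ there; hence $\wt{Q}_\mu=0$ in $R$. What remains is
(\ref{Rchev}).
\end{proof}

\section{Rational curves on the Lagrangian Grassmannian}
\label{geom}

\subsection{Opposite Schubert varieties}
Choose a basis $v_{\pm1},\ldots,v_{\pm n}$ of $V$ in which $v_a$ and
$v_b$ are orthogonal unless $a+b=0$. Let $V_{\gequ a}$ and $V_{\lequ a}$
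be the spans of the $v_c$ with $c\gequ a$ and with $c\lequ a$,
respectively. For $\la\in\D_n$, let $a_1>\cdots>a_n$ be the parts of
$\la$ together with the negatives of the parts of $\la'$. Then
$\sum a_i=2|\la|-N$, and
\begin{equation}
\label{X}
\X_\la=\{\,\Sigma\in LG\ |\
\dim(\Sigma\cap V_{\gequ a_i})\gequ i,\ \ 1\lequ i\lequ n\,\}.
\end{equation}
The conditions with $a_i>0$ are the usual ones. They imply the others,
since $\dim(\Sigma\cap F^\perp)=\dim(\Sigma\cap F)+n-\dim F$ for every
subspace $F$ of $V$.

Let $b_1>\cdots>b_n$ be the sequence attached in the same way to
$\nu\in\D_n$. The sequence of $\nu'$ is $-b_n>\cdots>-b_1$, so the
Schubert variety of class $\s_{\nu'}$ for the opposite flag is
\begin{equation}
\label{Y}
\Y_\nu=\{\,\Sigma\in LG\ |\
\dim(\Sigma\cap V_{\lequ b_j})\gequ n+1-j,\ \ 1\lequ j\lequ n\,\}.
\end{equation}
Pairs of opposite flags form a dense $Sp_{2n}$-orbit among all pairs of
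isotropic flags. We may thus take $\X_\la$ and $\Y_\nu$ as two of the
three general translates when computing
$\langle\s_\la,\s_\mu,\s_{\nu'}\rangle_d$.

\subsection{The quantum Chevalley formula}
The following is the Lagrangian case of Peterson's formula, proved for
all $G/P$ by Fulton and Woodward \cite{FW}. We derive it directly, using
Buch's notion of the kernel of a rational curve \cite{Bu}.

\begin{prop}
\label{qchev}
For every $\la\in\D_n$ we have, in $QH^*(LG)$,
\[
\s_1\s_\la=\sum_{\la\to\mu}2^{\ell(\la)+1-\ell(\mu)}\,\s_\mu
+\delta_{\la_1,n}\,\s_{\ov{\la}}\;q.
\]
\end{prop}

\begin{proof}
The classical part is (\ref{Rchev}) modulo $q$. Fix $d\gequ1$ and
$\nu\in\D_n$ with $|\la|+1=|\nu|+d(n+1)$. This equality says that
\begin{equation}
\label{weight}
\sum_ia_i-\sum_jb_j=2dn+2(d-1).
\end{equation}
Suppose $f\colon\bP^1\to LG$ has degree $d$, with $f(0)\in\X_\la$ and
$f(\infty)\in\Y_\nu$. The pullback of the tautological subbundle has
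degree $-d$ and is a sum of $n$ line bundles of nonpositive degree. At
least $n-d$ of these are trivial, and a trivial subbundle of
$\bP^1\times V$ is constant. So there is a subspace $K$ of dimension
$\max(n-d,0)$ which lies in $f(t)$ for all $t$.

For $1\lequ j\lequ n-d$, conditions (\ref{X}) and (\ref{Y}) give
\[
\dim(K\cap V_{\gequ a_{j+d}})\gequ j
\quad\text{and}\quad
\dim(K\cap V_{\lequ b_j})\gequ n-d+1-j.
\]
These dimensions add up to more than $\dim K$. Hence
\begin{equation}
\label{meet}
K\cap V_{\gequ a_{j+d}}\cap V_{\lequ b_j}\neq0,
\end{equation}
and in particular $a_{j+d}-b_j\lequ0$. Once these differences are removed
from the left side of (\ref{weight}), at most $2d$ terms $a_i$ or $-b_j$
remain, each at most $n$. The left side is therefore at most $2dn$. It
follows that $d=1$ and that all the estimates are equalities:
\[
a_1=n,\qquad b_n=-n,\qquad a_{j+1}=b_j\quad(1\lequ j\lequ n-1).
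\]
In other words, $\la_1=n$ and $\nu=\ov{\la}$. Moreover, (\ref{meet}) now
shows that $K=\Span(v_{b_1},\ldots,v_{b_{n-1}})$.

It remains to count the maps in this case. The Lagrangian subspaces
containing this $K$ form a line $C=\bP(K^\perp/K)$ in $LG$, and $f$ must
be an isomorphism onto $C$. Every point of $\X_\la$ contains $v_n$, and
every point of $\Y_\nu$ contains $v_{-n}$. So $C$ meets $\X_\la$ exactly
in $K+\C v_n$, and $\Y_\nu$ exactly in $K+\C v_{-n}$. A general translate
of the hyperplane section $\X_1$ avoids these two points, and hence meets
$C$ in a single third point. Exactly one isomorphism $\bP^1\to C$ takes
$0$, $\infty$, $1$ to these three points, so
$\langle\s_\la,\s_1,\s_{\nu'}\rangle_1=1$.
\end{proof}

\section{The Lefschetz operator and the quantum Giambelli formula}
\label{lef}

Let $H=H^*(LG,\Q)$, and let $L\colon H\to H$ be cup product with the
ample class $\s_1$. The hard Lefschetz theorem \cite[Ch.\ 0, \S 7]{GH}
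states that, for $0\lequ p\lequ N/2$, the operator $L^{N-2p}$ maps the
classes of degree $p$ bijectively to those of degree $N-p$. As a
consequence, $H$ is generated as a $\Q[L]$-module by the {\em primitive}
classes, that is, the classes $x$ of some degree $p\lequ N/2$ with
$L^{N-2p+1}x=0$.

\begin{lemma}
\label{rigid}
A linear map $T\colon H\to H$ which is homogeneous of negative degree and
commutes with $L$ is zero.
\end{lemma}

\begin{proof}
Let $T$ have degree $-k<0$, and let $x$ be primitive of degree $p$. The
class $Tx$ has degree $p-k$ and is killed by $L^{N-2p+1}$, hence also by
$L^{N-2(p-k)}$. So $Tx=0$. Since primitive classes generate $H$ over
$\Q[L]$, we get $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{ring}, there is an isomorphism of graded
$\Z[q]$-modules $\phi\colon R\to QH^*(LG)$ with
$\phi(\wt{Q}_\la)=\s_\la$. Use it to regard both rings as the same
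submodule of $H[q]$. For $1\lequ i\lequ n$, let $A_i$ and $B_i$ be the
$\Q[q]$-linear operators on $H[q]$ given by multiplication by $e_i$ in
$R$ and by $\s_i$ in $QH^*(LG)$, respectively.

Propositions \ref{ring} and \ref{qchev} show that $A_1=B_1$. As both
rings are commutative and associative, this operator commutes with $A_i$
and with $B_i$. Write
\[
A_i-B_i=\sum_{d\gequ0}q^d\,T_d,
\]
where $T_d\colon H\to H$ has degree $i-d(n+1)$. We have $T_0=0$ by
(\ref{classical}). Suppose some $T_d$ is nonzero, and take the least such
$d$. Since $A_1\equiv L$ modulo $q$, the coefficient of $q^d$ in the
equation $[A_1,A_i-B_i]=0$ reads $[L,T_d]=0$. But $T_d$ has negative
degree, because $d\gequ1$ and $i\lequ n$. This contradicts Lemma
\ref{rigid}, so $A_i=B_i$.

Thus $\phi(e_ix)=\s_i\,\phi(x)$ for all $x\in R$. Since $\phi(1)=1$ and
the $e_i$ generate $R$ over $\Z[q]$, the map $\phi$ is a ring
isomorphism. This gives the required homomorphism and its kernel. The
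presentation (\ref{rel}) and formula (\ref{giam1}) are read off from
(\ref{Qij}), and (\ref{giam2}) is the image of the Pfaffian in
(\ref{defQ}). The last assertion is (\ref{classical}) for
$LG(n+1,2n+2)$.
\end{proof}

\medskip
\noindent
{\bf Remark.} No Hodge theory is needed above. Following Proctor
\cite{Pr}, one can exhibit an action of $\mathfrak{sl}_2$ on $H$. For
$1\lequ j\lequ n$, let $U_j$ act on $\s_\la$ by changing the part $j-1$
of $\la$ to $j$ (for $j=1$, by appending a part $1$), and let $D_j$
reverse this move. The result is zero when the move cannot be made within
$\D_n$. By (\ref{Rchev}), $L=U_1+2\sum_{j\gequ2}U_j$. Let $\chi_j$
multiply $\s_\la$ by $1$ if $j$ is a part of $\la$, and by $0$ otherwise.
Then
\[
[U_1,D_1]=2\chi_1-1,\qquad [U_j,D_j]=\chi_j-\chi_{j-1}\ \ (j\gequ2),
\qquad [U_i,D_j]=0\ \ (i\neq j).
\]
Put $c_j=N-\binom{j}{2}$ and $F=\sum_jc_jD_j$. As $c_1=N$ and
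$c_{n+1}=0$, we obtain
\[
[L,F]=2\sum_{j=1}^n(c_j-c_{j+1})\chi_j-N=2\sum_{j=1}^nj\chi_j-N,
\]
which multiplies $\s_\la$ by $2|\la|-N$. So $L$ and $F$ make $H$ an
$\mathfrak{sl}_2$-module in which the classes of degree $p$ have weight
$2p-N$. The two facts quoted before Lemma \ref{rigid} are standard
properties of finite-dimensional $\mathfrak{sl}_2$-modules.

\section{Counting lines}
\label{qsc}

The following identity is proved geometrically in \cite[\S 3.3]{KT}, and
is an ingredient of the proofs of Theorem \ref{main} there and in
\cite{BKT1}. Here it becomes a consequence. Let $\s^+_\la$ denote the
Schubert classes of $LG^+=LG(n+1,2n+2)$.

\begin{cor}
If $\la,\mu,\nu\in\D_n$ and $|\la|+|\mu|+|\nu|=N+n+1$, then
\[
\langle\s_\la,\s_\mu,\s_\nu\rangle_1
=\frac12\int_{LG^+}\s^+_\la\,\s^+_\mu\,\s^+_\nu.
\]
\end{cor}

\begin{proof}
By Theorem \ref{main} and (\ref{classical}), the inclusion
$\wt{\Lambda}_{n+1}\subset\Lambda_{n+1}$ induces a ring homomorphism
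$QH^*(LG)\to H^*(LG^+,\Z)$ with $\s_\la\mapsto\s^+_\la$. It kills $q^2$,
since $e_{n+1}^2=\wt{Q}_{n+1,n+1}$, and it takes $\s_{\nu'}\,q$ to
$2\,\s^+_{(n+1,\nu')}$, by Lemma \ref{top}. Apply it to $\s_\la\s_\mu$
and take the coefficient of $\s^+_{(n+1,\nu')}$, which is the class dual
to $\s^+_\nu$.
\end{proof}

\begin{thebibliography}{BKT2}

\bibitem[Be]{Be} A. Bertram :
{\em Quantum Schubert calculus},
Adv. Math. {\bf 128} (1997), 289--305.

\bibitem[Bu]{Bu} A. S. Buch :
{\em Quantum cohomology of Grassmannians},
Compositio Math. {\bf 137} (2003), 227--235.

\bibitem[BKT1]{BKT1} A. S. Buch, A. Kresch and H. Tamvakis :
{\em Gromov--Witten invariants on Grassmannians},
J. Amer. Math. Soc. {\bf 16} (2003), 901--915.

\bibitem[BKT2]{BKT2} A. S. Buch, A. Kresch and H. Tamvakis :
{\em Quantum Giambelli formulas for isotropic Grassmannians},
Math. Ann. {\bf 354} (2012), 801--812.

\bibitem[BW]{BW} A. S. Buch and C. Wang :
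{\em Positivity determines the quantum cohomology of Grassmannians},
Algebra Number Theory {\bf 15} (2021), 1505--1521.

\bibitem[FP]{FP} W. Fulton and R. Pandharipande :
{\em Notes on stable maps and quantum cohomology},
in Algebraic Geometry (Santa Cruz, 1995), 45--96,
Proc. Sympos. Pure Math. {\bf 62}, Part 2, Amer. Math. Soc.,
Providence, 1997.

\bibitem[FW]{FW} W. Fulton and C. Woodward :
{\em On the quantum product of Schubert classes},
J. Algebraic Geom. {\bf 13} (2004), 641--661.

\bibitem[GM]{GM} V. Golyshev and L. Manivel :
{\em Quantum cohomology and the Satake isomorphism},
preprint (2011), arXiv:1106.3120.

\bibitem[GH]{GH} P. Griffiths and J. Harris :
{\em Principles of Algebraic Geometry}, Wiley, New York, 1978.

\bibitem[HB]{HB} H. Hiller and B. Boe :
{\em Pieri formula for $SO_{2n+1}/U_n$ and $Sp_n/U_n$},
Adv. in Math. {\bf 62} (1986), 49--67.

\bibitem[IMN]{IMN} T. Ikeda, L. C. Mihalcea and H. Naruse :
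{\em Factorial $P$- and $Q$-Schur functions represent equivariant quantum
Schubert classes}, Osaka J. Math. {\bf 53} (2016), 591--619.

\bibitem[KT]{KT} A. Kresch and H. Tamvakis :
{\em Quantum cohomology of the Lagrangian Grassmannian},
J. Algebraic Geom. {\bf 12} (2003), 777--810.

\bibitem[Ma]{Ma} H. Matsumura :
{\em Commutative Ring Theory}, Cambridge Univ. Press, Cambridge, 1986.

\bibitem[Mi]{Mi} L. C. Mihalcea :
{\em On equivariant quantum cohomology of homogeneous spaces: Chevalley
formulae and algorithms}, Duke Math. J. {\bf 140} (2007), 321--350.

\bibitem[P]{P} P. Pragacz :
{\em Algebro-geometric applications of Schur $S$- and $Q$-polynomials},
Lecture Notes in Math. {\bf 1478}, 130--191, Springer-Verlag, Berlin, 1991.

\bibitem[PR]{PR} P. Pragacz and J. Ratajski :
{\em Formulas for Lagrangian and orthogonal degeneracy loci;
$\wt{Q}$-polynomial approach}, Compositio Math. {\bf 107} (1997), 11--87.

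\bibitem[Pr]{Pr} R. A. Proctor :
{\em Solution of two difficult combinatorial problems with linear algebra},
Amer. Math. Monthly {\bf 89} (1982), 721--734.

\end{thebibliography}
\end{document}
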